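# A short proof of the Khoroshkin–Nazarov theorem on parabolic induction and the Yangian coproduct

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoroshkin and Nazarov proved that the composition of the Cherednik functor with the skew Drinfeld functor turns parabolic induction into the tensor product of Yangian modules, after passage to coinvariants. We give a one-page proof of this theorem in full generality. The Yangian acts through the matrix $1+P(u-\Omega)^{-1}Q$, where $P$, $\Omega$ and $Q$ are each a homomorphism of Lie algebra modules. On coinvariants $\Omega$ becomes block triangular, and inverting a triangular matrix gives the coproduct. The only result used is the Poincaré–Birkhoff–Witt theorem.

## 1. The theorem

We work over $\mathbb C$ and fix $n\ge1$. The Yangian $\mathrm Y(\mathfrak{gl}_n)$ is generated by the coefficients of the series
$$T_{ij}(u)=\delta_{ij}+\sum_{s\ge0}T_{ij}^{(s+1)}u^{-s-1},\qquad 1\le i,j\le n,$$
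subject to the relations
$$(u-t)\,[T_{ij}(u),T_{i'j'}(t)]=T_{i'j}(u)T_{ij'}(t)-T_{i'j}(t)T_{ij'}(u).\tag{1}$$
Tensor products of modules are formed with the coproduct $T_{ij}(u)\mapsto\sum_h T_{ih}(u)\otimes T_{hj}(u)$.

Let $G_k$ be the Grassmann algebra on the variables $x_{ai}$, where $1\le a\le k$ and $1\le i\le n$. We also write $x_{ai}$ for left multiplication by this variable, and $\partial_{ai}$ for the corresponding left derivation. Thus
$$x_{ai}\partial_{bj}+\partial_{bj}x_{ai}=\delta_{ab}\delta_{ij}.$$
The matrix unit $E_{ab}\in\mathfrak{gl}_k$ acts on $G_k$ as $\gamma_{ab}=\sum_i x_{ai}\partial_{bi}$.

For a $\mathfrak{gl}_k$-module $M$, put $\mathcal E_k(M)=M\otimes G_k$, with the diagonal action of $\mathfrak{gl}_k$. Define matrices $P,\Omega,Q$ of operators on this space, of sizes $n\times k$, $k\times k$ and $k\times n$, by
$$P_{ia}=1\otimes x_{ai},\qquad \Omega_{ab}=E_{ba}\otimes1,\qquad Q_{bj}=1\otimes\partial_{bj}.$$
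The Yangian acts on $\mathcal E_k(M)$, commuting with $\mathfrak{gl}_k$, by
$$T(u)=1+P(u-\Omega)^{-1}Q,\qquad\text{that is,}\qquad T^{(s+1)}=P\,\Omega^sQ.\tag{2}$$
All inverses are expanded in powers of $u^{-1}$.

This is the bimodule $\mathcal E_k(M)$ of [KN2]. So that nothing is borrowed from that paper, the Appendix checks that the two definitions agree and that (2) satisfies (1). For $z\in\mathbb C$, let $\mathcal E_k^z(M)$ be the same bimodule with $u$ replaced by $u+z$ on the right-hand side of (2).

Now let $k=m+l$ with $m,l\ge1$, and write
$$\mathfrak g=\mathfrak{gl}_k=\mathfrak q\oplus(\mathfrak{gl}_m\oplus\mathfrak{gl}_l)\oplus\mathfrak q'.$$
Here $\mathfrak q$ is spanned by the $E_{ba}$, and $\mathfrak q'$ by the $E_{ab}$, with $a\le m<b$. Given a $\mathfrak{gl}_m$-module $V$ and a $\mathfrak{gl}_l$-module $U$, let $\mathfrak q'$ act on $V\otimes U$ by zero. Denote by $V\boxtimes U$ the $\mathfrak g$-module induced from this module over $\mathfrak{gl}_m\oplus\mathfrak{gl}_l\oplus\mathfrak q'$. For any $\mathfrak g$-module $W$, put $W_{\mathfrak q}=W/\mathfrak qW$.

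**Theorem** (Khoroshkin and Nazarov [KN2, Theorem 2.1]). *For arbitrary modules $V$ and $U$ there is an isomorphism*
$$\mathcal E_{m+l}(V\boxtimes U)_{\mathfrak q}\;\cong\;\mathcal E_m(V)\otimes\mathcal E_l^{\,m}(U)$$
*of bimodules over $\mathrm Y(\mathfrak{gl}_n)$ and $\mathfrak{gl}_m\oplus\mathfrak{gl}_l$.*

## 2. Earlier proofs, and what is new

I know of two earlier routes to the theorem.

**The direct proof.** The proof in [KN2] follows that of the analogous theorem for symmetric algebras in [KN1]. It first inverts $u-\Omega$ over $\mathrm U(\mathfrak g)$, using noncommutative Schur complements. It then evaluates the four blocks of the inverse on $V\otimes U$. This requires a commutation lemma involving the series $Z(u)$, the trace of the resolvent for $\mathfrak{gl}_m$. The terms containing $Z(u)$ cancel at the end, on reduction modulo $\mathfrak q$. Bijectivity is proved by a filtration argument. Shapiro [S] deduces a variant for rational representations from these two theorems.

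**The Hecke algebra proof.** Khoroshkin and Nazarov later proved an induction theorem for degenerate affine Hecke algebras [KN3, Theorem 1.3]. The case of Verma modules goes back to Arakawa and Suzuki [AS]. It is remarked in [KN3] that the theorem of [KN1] can then be derived by applying the Drinfeld functor; the skew functor does the same for [KN2]. This route needs a second theorem, namely that the Drinfeld functor takes induced modules to tensor products. See Chari and Pressley [CP] and Arakawa [A, Section 2.2].

**The present proof.** The new step is to pass to coinvariants in each of the three factors $P,\Omega,Q$ separately, before inverting anything. The individual entries of these matrices need not act on coinvariants, but the matrices do, when viewed as maps between suitable $\mathfrak g$-modules. The theorem then reduces to the single congruence (4) below, which is linear in $\mathfrak g$.

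This removes the Schur complements, the series $Z(u)$ with its commutation lemma, and the filtration. No Hecke algebra, symmetric group or property of the Drinfeld functor is needed either.

Several ingredients are known. An expression of the shape (2) appears in [KN2, Section 4]. Both earlier proofs move elements of $\mathfrak q$ across a tensor sign, and in [KN3] the shift by $m$ arises just as it does below. The identity in Step 4 is the classical formula for the transfer function of two linear systems connected in series [BGK, Chapter I].

## 3. Proof of the theorem

Put $L=V\otimes U$, $M=V\boxtimes U$ and $W=M\otimes G_k$. Let $e_1,\dots,e_k$ be the standard basis of the natural $\mathfrak g$-module $\mathbb C^k$. Let $W^n$ be the direct sum of $n$ copies of the $\mathfrak g$-module $W$. Acting on column vectors, our three matrices are linear maps
$$W^n\xrightarrow{\;Q\;}W\otimes\mathbb C^k\xrightarrow{\;\Omega\;}W\otimes\mathbb C^k\xrightarrow{\;P\;}W^n.$$

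**Step 1. These maps are $\mathfrak g$-homomorphisms.**

The components of $P$ and $Q$ are
$$w\otimes e_a\mapsto x_{ai}w\qquad\text{and}\qquad w\mapsto\sum_a\partial_{aj}w\otimes e_a.$$
They commute with $\mathfrak g$ because $[\gamma_{cd},x_{ai}]=\delta_{da}x_{ci}$ and $[\gamma_{cd},\partial_{aj}]=-\delta_{ca}\partial_{dj}$. The map $\Omega$ is the action of the invariant tensor $\sum_{a,b}E_{ba}\otimes E_{ab}$ on the factors $M$ and $\mathbb C^k$, so it also commutes with $\mathfrak g$.

Hence each of the three maps descends to $\mathfrak q$-coinvariants.

**Step 2. Identify the coinvariants.**

By the Poincaré–Birkhoff–Witt theorem, $M=\mathrm U(\mathfrak q)\otimes L$ as a $\mathfrak q$-module. Any $\mathfrak g$-module $F$ is a right $\mathrm U(\mathfrak q)$-module via $f\cdot X=-Xf$ for $X\in\mathfrak q$, and
$$(M\otimes F)_{\mathfrak q}\cong F\otimes_{\mathrm U(\mathfrak q)}M\cong F\otimes L.$$
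In other words, the inclusion $L\subset M$ induces a bijection $L\otimes F\to(M\otimes F)_{\mathfrak q}$. This bijection commutes with $\mathfrak{gl}_m\oplus\mathfrak{gl}_l$, since the inclusion does.

Taking $F=G_k$ and $F=G_k\otimes\mathbb C^k$, we identify
$$W_{\mathfrak q}=L\otimes G_k,\qquad (W\otimes\mathbb C^k)_{\mathfrak q}=L\otimes G_k\otimes\mathbb C^k.$$
The maps $P$ and $Q$ do not touch the factor $M$, so on coinvariants they are given by the same matrices. Let $\overline\Omega$ be the map induced by $\Omega$. Then $P\,\Omega^sQ$ induces $P\,\overline\Omega{}^{\,s}Q$, and so the Yangian acts on $W_{\mathfrak q}$ by
$$\overline T(u)=1+P(u-\overline\Omega)^{-1}Q.\tag{3}$$

**Step 3. The matrix $\overline\Omega$ is block triangular.**

Split $P$ into blocks $P_1,P_2$ and $Q$ into blocks $Q_1,Q_2$ according to $k=m+l$. Let $\Omega_1,\Omega_2$ be the diagonal blocks of $\Omega$. For $v\in L$ and $f\in G_k$ we have
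$$\Omega(v\otimes f\otimes e_b)=\sum_aE_{ba}v\otimes f\otimes e_a.$$
There are three kinds of terms.

- If $a,b\le m$ or $a,b>m$, then $E_{ba}v$ already lies in $L$. These terms give $\Omega_1$ and $\Omega_2$.
- If $b\le m<a$, then $E_{ba}\in\mathfrak q'$ and the term is zero.
- If $a\le m<b$, then $E_{ba}\in\mathfrak q$, so $E_{ba}(v\otimes f\otimes e_a)$ vanishes in the coinvariants.

In the last case we get
$$E_{ba}v\otimes f\otimes e_a\;\equiv\;-\,v\otimes\gamma_{ba}f\otimes e_a\;-\;v\otimes f\otimes e_b.\tag{4}$$
Since $a\ne b$, we have $-\gamma_{ba}=\sum_i\partial_{ai}x_{bi}=(QP)_{ab}$. The last term of (4) occurs once for each of the $m$ values of $a$. Therefore
$$\overline\Omega=\begin{pmatrix}\Omega_1&Q_1P_2\\0&\Omega_2-m\end{pmatrix}.\tag{5}$$

**Step 4. Invert.**

Put $R_1=(u-\Omega_1)^{-1}$ and $R_2=(u+m-\Omega_2)^{-1}$. By (3) and (5),
$$\overline T(u)=1+\begin{pmatrix}P_1&P_2\end{pmatrix}\begin{pmatrix}R_1&R_1Q_1P_2R_2\\0&R_2\end{pmatrix}\begin{pmatrix}Q_1\\Q_2\end{pmatrix}=(1+P_1R_1Q_1)(1+P_2R_2Q_2).\tag{6}$$

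Rename the variables $x_{ai}$ of $G_l$ as $x_{m+a,i}$, and identify $G_m\otimes G_l$ with $G_k$ by multiplication. The operators $x_{ai}\partial_{bj}$ are even derivations. So those with $a,b\le m$ act on the factor $G_m$, and those with $a,b>m$ act on the factor $G_l$, with no signs. Thus
$$W_{\mathfrak q}=L\otimes G_k=(V\otimes G_m)\otimes(U\otimes G_l)$$
as modules over $\mathfrak{gl}_m\oplus\mathfrak{gl}_l$. The two factors on the right of (6) are the matrices by which $T(u)$ acts on $\mathcal E_m(V)$ and on $\mathcal E_l^{\,m}(U)$. Their matrix product is, by the definition of the coproduct, the action of $T(u)$ on $\mathcal E_m(V)\otimes\mathcal E_l^{\,m}(U)$. ∎

**Remark (commuting variables).** The same proof gives [KN1, Theorem 2.1]. There $G_k$ is replaced by the polynomial ring, and $T(u)=1+P(u+\Omega)^{-1}Q$. The congruence (4) is unchanged, but now $\gamma_{ba}=(QP)_{ab}$ for $a\neq b$. Hence
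$$u+\overline\Omega=\begin{pmatrix}u+\Omega_1&-Q_1P_2\\0&u-m+\Omega_2\end{pmatrix},$$
and (6) holds with $R_1=(u+\Omega_1)^{-1}$ and $R_2=(u-m+\Omega_2)^{-1}$. Since Step 2 holds for every $F$, the two polynomial rings may even be replaced by arbitrary modules over the corresponding Weyl algebras.

## Appendix. The definition of $\mathcal E_k(M)$

The two facts below are known [KN2, Section 1], and the statement of the theorem presupposes them. We include proofs to make this note independent of that paper.

### A.1. Formula (2) is the Cherednik–Drinfeld action

In [KN2], the generator $T_{ij}^{(s+1)}$ is defined to act on
$$M\otimes\Lambda^N(\mathbb C^k\otimes\mathbb C^n)\subset M\otimes(\mathbb C^k)^{\otimes N}\otimes(\mathbb C^n)^{\otimes N}$$
as
$$\sum_{p=1}^Ny_p^{\,s}\otimes E_{ij}^{(p)},\qquad\text{where}\quad y_p=\sum_{a,b}E_{ba}\otimes E_{ab}^{(p)}.$$
The superscript $(p)$ indicates the $p$-th tensor factor. Regarding the entries of $\Omega$ as operators on $M$, we have $y_p^{\,s}=\sum_{a,b}(\Omega^s)_{ab}\otimes E_{ab}^{(p)}$. The operator $\sum_pE_{ab}^{(p)}\otimes E_{ij}^{(p)}$ acts on the exterior power as the derivation $x_{ai}\partial_{bj}$. So $T_{ij}^{(s+1)}$ acts as
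$$\sum_{a,b}(\Omega^s)_{ab}\otimes x_{ai}\partial_{bj}=(P\,\Omega^sQ)_{ij}.$$

### A.2. Formula (2) defines a bimodule

Step 1 applies to any $\mathfrak{gl}_k$-module $M$, so the operators (2) commute with $\mathfrak{gl}_k$. The relations (1) were not used in deriving the factorization (6). We can therefore deduce them from (6), by induction on $k$.

For $k=1$ we have $T_{ij}(u)=\delta_{ij}+(u-E_{11})^{-1}\otimes x_{1i}\partial_{1j}$. Then (1) reduces to the commutation relations of $\mathfrak{gl}_n$, which the operators $x_{1i}\partial_{1j}$ satisfy.

Let $k=m+l$ with $m,l\ge1$. Substitute (2) into the difference of the two sides of (1), and let $r\in\mathrm U(\mathfrak{gl}_k)\otimes\operatorname{End}G_k$ be any coefficient of the result. The coproduct and the shifts of $u$ are algebra homomorphisms. Hence, by (6) and the induction hypothesis, $r$ acts as zero on $\mathcal E_k(V\boxtimes U)_{\mathfrak q}$ for all $V$ and $U$.

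Let $M$ be a finite-dimensional irreducible $\mathfrak{gl}_k$-module, and put $W=\mathcal E_k(M)$. The module $M$ is a quotient of a Verma module, and every Verma module has the form $V\boxtimes U$. So $r$ acts as zero on $W_{\mathfrak q}$; that is, the $\mathfrak{gl}_k$-submodule $S=rW$ lies in $\mathfrak qW$. Since $W$ is completely reducible, we may project equivariantly onto $S$, which gives $S=\mathfrak qS$. As $\mathfrak q$ acts nilpotently on $W$, it follows that $S=0$.

Finally, no nonzero element of $\mathrm U(\mathfrak{gl}_k)$ annihilates all finite-dimensional irreducible modules. For $\mathfrak{sl}_k$ this is Harish-Chandra's theorem that finite-dimensional representations separate the elements of an enveloping algebra [D, Theorem 2.5.7], combined with complete reducibility. It extends to $\mathfrak{gl}_k$ because the identity matrix can act by any scalar. Hence $r=0$. ∎
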